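\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[remark]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\numberwithin{equation}{section}

\title{Essential factors through linearizing functions}
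\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Sassi and Tal proved that a surface homeomorphism in a
pseudo-Anosov isotopy class, possibly relative to a finite set, has an
intrinsic monotone factor on the same surface which is infinitely
continuum-wise expansive, tight, mixing and conservative, and which has
dense rotational horseshoes and one topological homoclinic class. We give
a short proof of their theorem that treats the closed and the relative
cases together. It rests on two real-valued functions that linearize a
lift of the map, and on one crossing property of continua on which these
functions change sign. Generalized foliations, real trees, the circle at
infinity and prime ends are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The essential model of a surface homeomorphism}

A pseudo-Anosov map forces its dynamics on its whole isotopy class. By
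Handel's theorem \cite{Han85}, it is a factor of a closed subsystem of
every homeomorphism in the class. Garc\'ia-Sassi and Tal \cite{GT26},
extending their work on the torus \cite{GT24}, found a model of another
kind, which depends on the homeomorphism and is a factor of the entire
system. This \emph{essential factor} is obtained by collapsing the
continua whose iterates stay of bounded size in the universal cover. It
acts on the original surface and is chaotic in every open set. Its measure
of maximal entropy, when the original map is smooth, is studied in
\cite{CGLT26}.

The proof in \cite{GT26} has several layers. It starts from the
generalized foliations of Fathi and Militon \cite{Fat90,Mil24}, which are
indexed by completed real trees and compactified at infinity. Kato's
theorem \cite{Kat93} supplies stable continua. Horseshoes are located by
the heteroclinic pseudo-rectangles of \cite{GT24} and their prime ends.
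The relative case then requires descending a cellular decomposition
through a finite group action. The purpose of this paper is to prove the
theorem without any of these tools.

\subsection{Main result}

The terms in the statement have the same meaning as in \cite{GT26}, and
are recalled in Section~\ref{sec:prelim}. The case $X=\varnothing$ is
Theorem~A of that paper, and the general case is its Theorem~B.

\begin{teorema}[\textbf{The essential factor}, Garc\'ia-Sassi--Tal]
\label{thm:main}
Let $S$ be a closed orientable surface of genus at least one. Let
$f:S\to S$ be a homeomorphism isotopic to a pseudo-Anosov map relative to
a finite invariant set $X$, which may be empty. There are a homeomorphism
$g$ isotopic to $f$ and a monotone surjection $q:S\to S$ homotopic to the
identity, with $qf=gq$, such that:
\begin{enumerate}
\item the fibres of $q$ are the maximal dynamically bounded continua of
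$f$; they are cellular, and their lifts have uniformly bounded diameter;
\item $g$ is infinitely continuum-wise expansive;
\item $g$ is tight;
\item every nonempty open set contains a rotational horseshoe for a
positive power of $g$, and $\Per(g)$ is dense;
\item $g$ is topologically mixing;
\item for all $p_1,p_2\in\Per(g)$, the sets $\mathcal C^s(p_1)$ and
$\mathcal C^u(p_2)$ have a topologically transverse intersection in every
nonempty open set;
\item $g$ is conjugate to an area-preserving homeomorphism.
\end{enumerate}
The decomposition into fibres thus depends only on $f$, and the same
construction applied to $g$ returns $g$.
\end{teorema}

The argument also gives (6) for arbitrary points $p_1,p_2\in S$
(Remark~\ref{rem:allpoints}). The applications in \cite{GT26} to rotation
sets, fine curve graphs and periodic islands are deduced there from
Theorem~\ref{thm:main}, and we do not revisit them.

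\subsection{Outline of the proof}

We lift a power of $f$ to a homeomorphism $F$ of a plane $P$, which is the
universal cover of $S$ or of a branched cover of $S$. A geometric series
produces continuous functions $x,y:P\to\R$ with
\[
 x\circ F=\lambda x,\qquad y\circ F=\lambda^{-1}y,\qquad \lambda>1.
\]
Two facts carry the proof.
\begin{itemize}
\item If $x$ changes sign on a continuum $K$ and $y$ changes sign on a
continuum $L$, then $F^nK$ meets $L$ for all large $n$, with a threshold
that is uniform on compact families (Proposition~\ref{prop:crossing}).
\item If the forward iterates of a compact set have unbounded diameter,
then $x$ changes sign on infinitely many of its deck translates
(Proposition~\ref{prop:dichotomy}).
\end{itemize}
They give the uniform bound on dynamically bounded continua directly in
the universal cover of $S$, so the quotient is taken only once. Next, the
pigeonhole principle yields in every open set a Jordan rectangle such that
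a translate of $x$ has opposite signs on one pair of sides, and translates
of $y$ have opposite signs on the other pair
(Proposition~\ref{prop:rectangle}). Each of (3)--(6) then follows from one
application of the crossing property.

Section~\ref{sec:prelim} lists the classical results we use, and
Section~\ref{sec:structure} proves the two facts above. The factor is
built in Section~\ref{sec:factor} and its dynamics is described in
Section~\ref{sec:horseshoes}. Section~\ref{sec:conservative} finishes the
proof.

\subsection{Related constructions}

The limit defining $x$ and $y$ is the one Franks used for hyperbolic toral
automorphisms \cite{Fra70}; see \cite{Boy10} for real-valued
semiconjugacies of this type associated with pseudo-Anosov maps. The
estimates with transverse pseudodistances go back to \cite{Han85}. Fathi
\cite{Fat90} takes the analogous limit in a product of completed trees,
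as do \cite{RRU04,CRRU26}. In that language, $x$ and $y$ are the signed
distances from Fathi's two coordinates to a fixed point, and
Lemma~\ref{lem:halfplanes} is a special case of the description of
complementary components in \cite{Mil24}. We prove it directly.

Several ingredients come from \cite{GT24,GT26}. The passage from the
uniform bound to the quotient (Section~\ref{subsec:quotient}) and the
invariant measure (Section~\ref{sec:conservative}) are their arguments.
So are the ideas of positioning continua by minimality and of seeking
rectangles between nearby stable continua. A branched cover is used in
\cite{GT26}, following \cite{Mil24}. The eventual intersection of one
stable and one unstable continuum appears in \cite[Section~5]{GT26}, and
Lemma~\ref{lem:projection} has a counterpart in \cite[Section~6]{GT26};
our proofs of both are different. Obtaining stable continua as Hausdorff
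limits is standard in expansive dynamics \cite{Kat93}.
Lemma~\ref{lem:coding} is the path-stretching argument of Kennedy--Yorke
\cite{KY01} and Papini--Zanolin \cite{PZ04}. All of these steps are proved
below, and no result of \cite{GT24,GT26,Fat90,Mil24,Kat93} is assumed.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\pi:\tS\to S$ be the universal covering and $\Gamma$ its deck group.
We give $S$ a metric of constant curvature, so that $\tS$ is the Euclidean
or the hyperbolic plane.

\subsection{Topological notions}

A \emph{continuum} is a nonempty compact connected set, and is
\emph{nontrivial} if it has more than one point. We use three textbook
facts \cite{Nad92}. The continua of a compact metric space form a compact
set in the Hausdorff topology. A component of a compact metric space is
the intersection of the clopen sets containing it. Every point of a
nontrivial continuum lies in arbitrarily small nontrivial subcontinua.

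A \emph{marked rectangle} $R$ is an embedded copy of $[0,1]^2$. A
continuum in $R$ is \emph{horizontal} if it meets both vertical sides, and
\emph{vertical} if it meets both horizontal sides. Horizontal and vertical
\emph{arcs} are required to have their endpoints on these sides. The
following classical facts are the Jordan curve theorem and the Hex theorem
in limiting form; compare \cite{PZ04}.

\begin{lemma}\label{lem:square}
In a marked rectangle, every horizontal continuum meets every vertical
continuum. A compact subset that meets every horizontal arc contains a
vertical continuum, and likewise with the two directions exchanged.
\end{lemma}

A subset of a surface is \emph{cellular} if it is the intersection of a
sequence of closed disks, each in the interior of the preceding one. A
plane continuum with connected complement is cellular. We need the surface
version of Moore's theorem, and the theorem on homeomorphic measures.

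\begin{theorem}[{\cite{RS38,You48}; see \cite[\S25]{Dav86}}]\label{thm:moore}
If $\sim$ is a closed equivalence relation on $S$ with cellular classes,
then the quotient map $S\to S/{\sim}$ is a uniform limit of
homeomorphisms.
\end{theorem}

\begin{theorem}[{\cite{OU41}; see \cite{AP00}}]\label{thm:OU}
Every atomless Borel probability on $S$ with full support is sent to the
normalized area by some homeomorphism of $S$.
\end{theorem}

\subsection{Dynamical notions}

\begin{definition}[Stable sets]
Let $H$ be a homeomorphism of a metric space. A compact set $K$ is
\emph{stable} if $\sup_{n\ge0}\diam H^nK<\infty$, \emph{unstable} if it is
stable for $H^{-1}$, and \emph{dynamically bounded} if it is both.
\end{definition}

\begin{remark}\label{rem:coarse}
Lift a continuous map between closed surfaces to the universal covers. By
equivariance and cocompactness, the lift sends any family of sets of
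uniformly bounded diameter to another such family. Hence, if $H$ lifts a
homeomorphism of a closed surface, its stable sets are those of any
positive power of $H$, and do not depend on the compatible proper
deck-invariant metric. Since $H$ normalizes the deck group, they do not
depend on the lift either, and they are permuted by deck transformations.
\end{remark}

Let $h$ be a homeomorphism of $S$ with a lift $H$. A continuum of $S$ is
\emph{dynamically bounded} if it is the projection of a dynamically
bounded continuum of $\tS$. The map $h$ is \emph{infinitely continuum-wise
expansive} if only points have this property. For a continuum
$K\subset S$, let $s_n(\eta,K)$ be the largest number of points of $K$ any
two of which are more than $\eta$ apart at some time in $[-n,n]$. The map
is \emph{tight} if
\[
 h_\pm(h,K):=\lim_{\eta\to0}\limsup_{n\to\infty}\tfrac1n\log s_n(\eta,K)>0
\]
for every nontrivial $K$.

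\begin{definition}[Transverse intersections]
For $p\in S$, the \emph{connected stable set} $\mathcal C^s(p)$ is the
projection of the union of all stable continua of $\tS$ through a lift of
$p$. The set $\mathcal C^u(p)$ is defined with unstable continua. Two sets
have a \emph{topologically transverse intersection} in an open set $V$ if,
for some marked rectangle $R\subset V$, one of them contains a vertical
continuum of $R$ missing the vertical sides, and the other contains a
horizontal continuum of $R$ missing the horizontal sides.
\end{definition}

\begin{definition}[Rotational horseshoe]\label{def:horseshoe}
A marked rectangle $R\subset\tS$ on which $\pi$ is injective defines a
\emph{rotational horseshoe} for $h$ if there are a lift $H$ of $h$ and
distinct $T_1,\dots,T_m\in\Gamma$, with $m\ge2$, such that
$H\alpha\cap T_l\beta\neq\varnothing$ for every $l$, every horizontal arc
$\alpha$ of $R$ and every vertical arc $\beta$ of $R$.
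\end{definition}

The associated invariant set $\Lambda\subset\pi R$ is described in
Lemma~\ref{lem:coding}.

\subsection{Pseudo-Anosov homeomorphisms and the branched covering}

From now on $f$ is as in Theorem~\ref{thm:main}. Let $(f_t)$ be an isotopy
relative to $X$ from the pseudo-Anosov map $A=f_0$ to $f=f_1$. Any
one-prong singularity of $A$ belongs to $X$.

If $X=\varnothing$, let $\Sigma=S$ and let $b:\Sigma\to S$ be the
identity. Otherwise take a connected unbranched double cover of $S$. The
preimage of $X$ has even cardinality, so there is a further double cover
$\Sigma$ branched exactly over it. Let $b:\Sigma\to S$ be the composition.
The foliations of $A$ pull back to foliations of $\Sigma$ without
one-prong singularities.

Let $P$ be the universal cover of $\Sigma$, with deck group $\Delta$, and
let $B:P\to\tS$ be a lift of $b$. It is an open surjection and a covering
over $\tS\setminus\pi^{-1}X$. It satisfies $B\gamma=(b_*\gamma)B$ for a
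homomorphism $b_*:\Delta\to\Gamma$. The image of $b_*$ is infinite,
because $B$ is onto, $\Sigma$ is compact and $\tS$ is not.

Since $\pi_1(S\setminus X)$ has finitely many subgroups of each finite
index, some power $A^N$ lifts to a pseudo-Anosov map of $\Sigma$. The
periodic points of this lift are dense. After replacing $N$ by a multiple,
it therefore has a lift $F_0:P\to P$ that fixes a nonsingular point $o$
and preserves each of the four half-leaves at $o$. Lift $(f_t^N)$ to an
isotopy $(F_t)$ of $P$ starting at $F_0$, and put $F=F_1$. Then
\[
 BF=\check FB\qquad\text{for some lift $\check F:\tS\to\tS$ of $f^N$.}
\]
Stability in $P$ always refers to $F$.

Let $\F^s,\F^u$ be the invariant measured foliations of $F_0$, let
$\lambda>1$ be its dilatation, and let $d$ be the associated singular flat
metric on $P$. Let $d^u(z,w)$ be the infimum of the measure transverse to
$\F^s$ over the paths from $z$ to $w$. Define $d^s$ in the same way from
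$\F^u$. These pseudodistances are $\Delta$-invariant, and $F_0$ multiplies
$d^u$ by $\lambda$ and $d^s$ by $\lambda^{-1}$. We use the following
standard properties \cite{FLP79,FM12,Str84}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The metric $d$ is proper and uniquely geodesic. Geodesic
segments are finite concatenations of straight segments, and locally
injective paths along either foliation are geodesics. Thus every point is
the origin of an unbounded ray along each foliation. A nonsingular leaf is
a properly embedded line, and it separates the endpoints of every geodesic
segment that it crosses transversally.
\item\label{P2} Geodesic segments realize both $d^u$ and $d^s$. Thus
$\max(d^u,d^s)\le d\le d^u+d^s$.
\item\label{P3} The leaves $L^s\in\F^s$ and $L^u\in\F^u$ through $o$ are
nonsingular. For each foliation, every nonsingular point is the origin of
a half-leaf that avoids the singularities and has dense projection to
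$\Sigma$.
\end{enumerate}
Replacing $f$ by $f^{-1}$ exchanges the stable and unstable objects. We
will state results for one of them and use both versions.

The next lemma is the form of minimality that remains visible in $\tS$.

\begin{lemma}\label{lem:minimal}
For every nonempty open set $O\subset P$, the set
$\{b_*\gamma:\gamma\in\Delta,\ \gamma O\cap L^s\ne\varnothing\}$ is
infinite.
\end{lemma}

\begin{proof}
Let $E$ be the closure of $(\ker b_*)L^s$. The translate $\gamma^{-1}E$
depends only on $b_*\gamma$, and it meets $O$ only if $b_*\gamma$ belongs
to the set in the statement. Suppose that this set is finite. Then only
finitely many translates of $E$ meet $O$, and $E\neq P$ since $b_*$ has
infinite image.

A countable set does not disconnect the plane, so the uncountable closed
set $E\neq P$ has uncountable boundary. In particular $\partial E$
contains a nonsingular point. In each flow box of $\F^s$ the set $E$ is a
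union of plaques, and hence so is $\partial E$. By \ref{P3}, the
translates of $\partial E$ have dense union. This is impossible, since
they are nowhere dense and only finitely many of them meet $O$.
\end{proof}

\section{Stable and unstable structure of the lift}\label{sec:structure}

We say that a real function \emph{changes sign} on a set if it takes both
a positive and a negative value there. It has \emph{opposite signs} on two
sets if it is positive on all of one and negative on all of the other.

\subsection{The linearizing functions}

Put $x_0(z)=\pm d^u(o,z)$, with the sign $+$ on one side of $L^s$ and $-$
on the other. Put $y_0(z)=\pm d^s(o,z)$ according to the side of $L^u$. By
\ref{P1} and \ref{P2}, the function $x_0$ vanishes exactly on $L^s$, and
$y_0$ restricts to an arclength parameter on $L^s$. Moreover
\begin{equation}\label{eq:x0}
 |x_0(z)-x_0(w)|\le d^u(z,w),\qquad x_0\circ F_0=\lambda x_0.
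\end{equation}
For points on different sides, the inequality holds because every path
between them meets $L^s$.

For $\gamma\in\Delta$, the deck transformation $F_t\gamma F_t^{-1}$ does
not depend on $t$. By cocompactness there is thus $c>0$ such that
\begin{equation}\label{eq:c}
 d(F_t^{\pm1}z,F_0^{\pm1}z)\le(\lambda-1)c
 \qquad(z\in P,\ 0\le t\le1).
\end{equation}
It follows that $|x_0\circ F_t-\lambda x_0|\le(\lambda-1)c$, and similarly
for $y_0$ and $F_t^{-1}$. Summing a geometric series, we see that
\[
 x=\lim_{n\to\infty}\lambda^{-n}x_0\circ F^n,\qquad
 y=\lim_{n\to\infty}\lambda^{-n}y_0\circ F^{-n}
\]
exist as uniform limits. These functions are continuous and satisfy
\begin{equation}\label{eq:xy}
 x\circ F=\lambda x,\qquad y\circ F=\lambda^{-1}y,\qquad
 |x-x_0|\le c,\qquad |y-y_0|\le c.
\end{equation}

\begin{lemma}\label{lem:halfplanes}
Each of the open sets $\{x>0\}$, $\{x<0\}$, $\{y>0\}$, $\{y<0\}$ is
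connected.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\{x>0\}$, which is $F$-invariant. It
contains $W=\{x_0>c\}$, and each of its points has a forward iterate in
$W$. So it is enough to join two points $z,w\in W$ inside $\{x>0\}$.

Take a path $\alpha$ from $z$ to $w$ in the half-plane $\{x_0>0\}$, and
$n$ so large that $F_0^n\alpha\subset W$. Since
$x_0\circ F_t\ge\lambda x_0-(\lambda-1)c$, every $F_t$ maps $W$ into
itself. The paths $t\mapsto F_t^nz$ and $t\mapsto F_t^nw$ therefore lie in
$W$. Together with $F_0^n\alpha$ they join $F^nz$ to $F^nw$ in $W$. Now
apply $F^{-n}$.
\end{proof}

\subsection{The crossing property}

\begin{proposition}\label{prop:crossing}
Let $Q\subset P$ be compact and let $\eps>0$. There is $n_0$ such that
\[
 F^nK\cap L\ne\varnothing
\]
for all $n\ge n_0$ and all continua $K,L\subset Q$ with
$x(K)\supset[-\eps,\eps]$ and $y(L)\supset[-\eps,\eps]$.
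\end{proposition}

\begin{proof}
By the Schoenflies theorem, identify $P$ with $\R^2$ so that $L^s$ is the
vertical axis and $\{x_0>0\}$ is the right half-plane. The half-lines
$\ell_\pm=L^s\cap\{\pm y_0\ge c+1\}$ point in opposite directions, and
$\pm y\ge1$ on $\ell_\pm$. A compact subset of a connected open subset of
the plane lies in a continuum of that open set. So
Lemma~\ref{lem:halfplanes} gives continua $E_\pm\subset\{\pm y>0\}$
containing $Q\cap\{\pm y\ge\eps\}$ and the endpoint of $\ell_\pm$. Put
\[
 E=\ell_-\cup E_-\cup E_+\cup\ell_+,
\]
and note that $\inf_E|y|>0$. Fix a square $D=[-r,r]^2$ containing
$Q\cup E_-\cup E_+$. By \eqref{eq:xy}, all large $n$ satisfy
\[
 F^nQ\cap E=\varnothing,\qquad \lambda^n\eps>c+\max_D|x|.
\]

Take such an $n$, and $K,L$ as in the statement. The continuum $F^nK$
contains two points where $x=\pm\lambda^n\eps$. They lie outside $D$, on
opposite sides of the axis. Attach to each of them the horizontal
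half-line pointing away from the axis, and call the enlarged set $K'$. In
a sufficiently large square, $K'$ gives a horizontal continuum. The set
$E\cup L$ gives a vertical one, because $L$ meets $E_-$ and $E_+$. By
Lemma~\ref{lem:square}, $K'$ meets $E\cup L$. The two attached half-lines
miss $D\cup L^s$, which contains $E\cup L$, and $F^nK$ misses $E$. Hence
$F^nK$ meets $L$.
\end{proof}

\subsection{Stable sets and stable continua}

For $\gamma\in\Delta$ write $x_\gamma=x\circ\gamma$ and
$y_\gamma=y\circ\gamma$.

\begin{proposition}\label{prop:dichotomy}
Let $K\subset P$ be compact.
\begin{enumerate}
\item If $K$ is stable, then every $x_\gamma$ is constant on $K$, and the
$d^u$-diameter of $K$ is at most $2c$.
\item If $K$ is not stable, then there are $z,w\in K$ such that
$x_\gamma(z)\,x_\gamma(w)<0$ for infinitely many $\gamma\in\Delta$ with
pairwise distinct images $b_*\gamma$.
\end{enumerate}
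In particular, $K$ is stable if and only if every $x_\gamma$ is constant
on it, and a dynamically bounded set has diameter at most $4c$.
\end{proposition}

\begin{proof}
We first claim that any two points with $d^u(z,w)>2c$ satisfy the
conclusion of (2). By \ref{P2}, the geodesic between them contains a short
nonsingular segment $\tau$, transverse to $\F^s$, whose points are at
$d^u$-distance greater than $c$ from both $z$ and $w$. Let $O$ be an open
flow box of $\F^s$ whose plaques all cross $\tau$. If $\gamma O$ meets
$L^s$, then $L^s$ crosses $\gamma\tau$. By \ref{P1}, the numbers
$x_0(\gamma z)$ and $x_0(\gamma w)$ then have opposite signs, and both
have modulus greater than $c$. Thus $x_\gamma(z)\,x_\gamma(w)<0$, and
Lemma~\ref{lem:minimal} proves the claim.

If $K$ is stable, so is $\gamma K$. By \eqref{eq:x0} and \eqref{eq:xy},
\[
 \lambda^n\diam x_\gamma(K)=\diam x(F^n\gamma K)\le\diam F^n\gamma K+2c.
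\]
The right side is bounded for $n\ge0$, so $x_\gamma$ is constant on $K$.
The claim gives the rest of (1).

Suppose that $K$ is not stable. By \eqref{eq:c} we have
$d^s(Fz,Fw)\le\lambda^{-1}d^s(z,w)+2(\lambda-1)c$, so the sets $F^nK$,
$n\ge0$, have bounded $d^s$-diameter. Hence $d^u(F^nz,F^nw)>2c$ for some
$n\geq0$ and $z,w\in K$, and the claim applies to $F^nz,F^nw$. For
$\gamma'=F^{-n}\gamma F^n$ we have
\[
 x_\gamma\circ F^n=\lambda^nx_{\gamma'},\qquad
 b_*\gamma'=\check F^{-n}(b_*\gamma)\check F^n.
\]
This transfers the conclusion to $z,w$ and proves (2). The bound $4c$
follows from (1), its unstable version, and \ref{P2}.
\end{proof}

\begin{lemma}\label{lem:continua}
Let $Q\subset P$ be a compact neighbourhood of a point $z$. Some stable
continuum in $Q$ joins $z$ to $\partial Q$.
\end{lemma}

\begin{proof}
Let $\ell_n$ be an unbounded ray along $\F^s$ starting at $F^nz$. Let
$\alpha_n\subset Q$ be the initial arc of $F^{-n}\ell_n$ up to its first
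point in $\partial Q$. For $\gamma\in\Delta$, the arc $F^n\gamma\alpha_n$
lies in a deck translate of $\ell_n$, so $x_0$ is constant on it. By
\eqref{eq:xy}, $\diam x_\gamma(\alpha_n)\le2c\lambda^{-n}$. A Hausdorff
limit of a subsequence of $(\alpha_n)$ is therefore a continuum from $z$
to $\partial Q$ on which every $x_\gamma$ is constant.
\end{proof}

\section{The essential factor}\label{sec:factor}

\subsection{The uniform bound}

Until $g$ is defined, stability in $\tS$ refers to $\check F$, or
equivalently to any lift of $f$.

\begin{lemma}\label{lem:projection}
A continuum $K\subset P$ is stable if and only if $BK$ is stable.
\end{lemma}

\begin{proof}
If $K$ is stable, so is $BK$ by Remark~\ref{rem:coarse}. Suppose that $K$
is not stable. By Proposition~\ref{prop:dichotomy}, we may translate it so
that $x$ changes sign on it. Let $L\subset L^s$ be an arc of length
greater than $2c$. By the unstable version of the same proposition, $L$ is
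not unstable, and $y$ changes sign on translates
$\delta_1L,\delta_2L,\dots$ with the $b_*\delta_i$ pairwise distinct.

For each $i$, Proposition~\ref{prop:crossing} gives $n\ge0$ such that
$F^nK$ meets both $\delta_1L$ and $\delta_iL$. Then $\check F^nBK$ meets
both $(b_*\delta_1)BL$ and $(b_*\delta_i)BL$. The distance between these
two sets tends to infinity with $i$, so $BK$ is not stable.
\end{proof}

\begin{proposition}\label{prop:UB}
There is $M<\infty$ such that every dynamically bounded continuum
$K\subset\tS$ has diameter at most $M$.
\end{proposition}

\begin{proof}
Let $z\in B^{-1}K$, and let $Q$ be the closed ball of radius $4c+1$ about
$z$. The component of $z$ in $Q\cap B^{-1}K$ is dynamically bounded by
Lemma~\ref{lem:projection}. Its diameter is thus at most $4c$, and it
misses $\partial Q$. Hence it lies in a clopen subset $Z$ of
$Q\cap B^{-1}K$ that misses $\partial Q$. The set $Z$ is compact and open
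in $B^{-1}K$. Since $B$ is open, $BZ$ is clopen in $K$, and so
$K=BZ\subset BQ$. Remark~\ref{rem:coarse} bounds $\diam BQ$ independently
of $z$.
\end{proof}

\subsection{The quotient}\label{subsec:quotient}

For $z\in\tS$, let $[z]$ be the union of the dynamically bounded continua
containing $z$. A union of two intersecting dynamically bounded continua
is dynamically bounded. Hence the classes $[z]$ partition $\tS$ and have
diameter at most $M$. They are permuted by $\Gamma$ and by the lifts of
$f$.

\begin{lemma}\label{lem:classes}
Each $[z]$ is a dynamically bounded cellular continuum. The sets $\pi[z]$
are cellular and are the classes of a closed equivalence relation on $S$.
\end{lemma}

\begin{proof}
All iterates of the continuum $\overline{[z]}$ have diameter at most $M$.
Adding to a continuum its bounded complementary components commutes with
homeomorphisms. It also at most doubles the diameter, since the result
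lies in every closed ball containing the continuum. The filled closure of
$[z]$ is therefore a dynamically bounded continuum, and so it equals
$[z]$. Thus $[z]$ is cellular. A nontrivial deck transformation preserves
no nonempty compact set, so it moves $[z]$ off itself. Hence $\pi$ is
injective near $[z]$, and $\pi[z]$ is cellular.

All iterates of a Hausdorff limit of classes have diameter at most $M$, so
such a limit lies in one class. The relation is thus closed in $\tS$. It
is closed in $S$ as well, because all the sets $\pi[z]$ can be lifted into
one compact subset of $\tS$.
\end{proof}

By Theorem~\ref{thm:moore}, the quotient map is uniformly close, and hence
homotopic, to a homeomorphism. Composing it with the inverse of that
homeomorphism, we obtain a surjection $q:S\to S$ homotopic to the identity
whose fibres are the sets $\pi[z]$. Since $f$ permutes the fibres, there
is a homeomorphism $g$ with $qf=gq$. This is the \emph{essential factor}.
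It is homotopic to $f$, and homotopic homeomorphisms of $S$ are isotopic
\cite{Eps66}.

Let $\Phi:\tS\to\tS$ be a lift of $q$ that commutes with $\Gamma$. It is a
proper surjection at bounded distance from the identity, and its fibres
are the classes $[z]$. Preimages of continua under $\Phi$ are therefore
continua. Let $G$ be the lift of $g^N$ with $\Phi\check F=G\Phi$.

\begin{corollary}\label{cor:ice}
The map $g$ is infinitely continuum-wise expansive.
\end{corollary}

\begin{proof}
Let $K\subset\tS$ be a continuum that is dynamically bounded for $G$.
Since $\check F^n\Phi^{-1}K=\Phi^{-1}G^nK$ and $\Phi$ has bounded
displacement, the continuum $\Phi^{-1}K$ is dynamically bounded for
$\check F$. It lies in one fibre, so $K$ is a point.
\end{proof}

\section{Local rotational horseshoes and mixing}\label{sec:horseshoes}

Put $\Psi=\Phi B:P\to\tS$. Then
\begin{equation}\label{eq:Psi}
 \Psi F=G\Psi,\qquad \Psi\gamma=(b_*\gamma)\Psi\quad(\gamma\in\Delta).
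\end{equation}
In particular $\pi\Psi$ is a $\Delta$-invariant semiconjugacy from $F$
onto $g^N$.

\subsection{Charts and topological mixing}

A \emph{chart} is an open round ball $U\subset\tS$ on which $\pi$ is
injective, together with a section $\sigma:\Phi^{-1}U\to P$ of $B$ that is
an open embedding. Every $w\in\tS$ with $\pi w\notin q(X)$ is the centre
of arbitrarily small charts. Indeed, the cellular set $\Phi^{-1}(w)$ has
an open disk neighbourhood disjoint from $\pi^{-1}X$. This disk is evenly
covered by $B$, and it contains $\Phi^{-1}U$ when $U$ is small.

For $Z\subset U$ put $\wh Z=\sigma(\Phi^{-1}Z)$, so that $\Psi\wh Z=Z$. If
$Z$ is open, compact or a continuum, then so is $\wh Z$. By
Lemma~\ref{lem:projection} and the definition of the classes, a continuum
$K\subset U$ satisfies
\begin{equation}\label{eq:point}
 \wh K\text{ is dynamically bounded}\iff K\text{ is a point.}
\end{equation}
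By Proposition~\ref{prop:dichotomy}, the functions $x_\gamma\circ\sigma$
and $y_\gamma\circ\sigma$ are thus constant on the fibres of the proper
map $\Phi$. They descend to continuous functions on $U$, which we still
denote by $x_\gamma$ and $y_\gamma$.

\begin{lemma}\label{lem:chart}
Every point $w$ of a chart $U$ lies in a continuum $K\subset U$ such that
$\wh K$ is stable but not unstable, and in one such that $\wh K$ is
unstable but not stable.
\end{lemma}

\begin{proof}
Let $D\subset U$ be a closed ball centred at $w$.
Lemma~\ref{lem:continua} gives a stable continuum in $\wh D$ from a point
above $w$ to $\partial\wh D\subset\wh{\partial D}$. Its image $K$ under
$\Psi$ joins $w$ to $\partial D$, and every $x_\gamma$ is constant on $K$.
So $\wh K$ is stable, and by \eqref{eq:point} it is not unstable. The
other assertion is symmetric.
\end{proof}

\begin{proposition}\label{prop:mixing}
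The map $g$ is topologically mixing.
\end{proposition}

\begin{proof}
Let $V,V'\subset S$ be nonempty open sets. Lemma~\ref{lem:chart} gives
continua $K,L\subset P$ with $\pi\Psi K\subset V$ and
$\pi\Psi L\subset V'$, such that $K$ is not stable and $L$ is not
unstable. Translate them so that $x$ changes sign on $K$ and $y$ changes
sign on $L$. By Proposition~\ref{prop:crossing}, $g^{Nn}V$ meets $V'$ for
all large $n$. Apply this to each of $V,gV,\dots,g^{N-1}V$.
\end{proof}

\subsection{Local construction of rectangles}

\begin{proposition}\label{prop:rectangle}
Let $U$ be a chart and let $m\ge2$. There are a marked rectangle
$R\subset U$ and elements $\gamma,\delta_1,\dots,\delta_m\in\Delta$, with
the $b_*\delta_l$ pairwise distinct, such that $x_\gamma$ has opposite
signs on the vertical sides of $R$ and each $y_{\delta_l}$ has opposite
signs on its horizontal sides.
\end{proposition}

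\begin{proof}
By Lemma~\ref{lem:chart}, some $x_{\gamma_0}$ is nonconstant on $U$, and
so it takes uncountably many values. For each value $t$, choose a
continuum $K_t\subset U$ on which $x_{\gamma_0}=t$ and such that
$\wh K_t$ is stable but not unstable. Proposition~\ref{prop:dichotomy}
gives $\delta_1,\dots,\delta_m$, with distinct images under $b_*$, and two
points of $K_t$ at which every $y_{\delta_l}$ has opposite signs. These
signs persist on closed round balls $D,D'\subset U$ containing the two
points, and we take these balls from a fixed countable family.

There are only countably many possible choices of
$(D,D',\delta_1,\dots,\delta_m)$, so two values $t\ne t'$ share the same
choice. Since $x_{\gamma_0}$ is not constant on $\wh K_t\cup\wh K_{t'}$,
this compact set is not stable, and some $x_\gamma$ changes sign on it. As
$x_\gamma$ is constant on $K_t$ and on $K_{t'}$, it has opposite signs on
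them.

Each of the open sets $U\cap\{x_\gamma>0\}$ and $U\cap\{x_\gamma<0\}$
therefore has a component that meets both of the disjoint balls $D,D'$. So
each contains an arc from $D$ to $D'$ meeting $D\cup D'$ only at its
endpoints. These two disjoint arcs, a chord of $D$ and a chord of $D'$
form a Jordan curve in $U$. Let $R\subset U$ be the disk that it bounds,
with the arcs as vertical sides and the chords as horizontal sides.
\end{proof}

Fix such a rectangle for the rest of the section, and identify it with its
projection to $S$. It can be chosen inside any nonempty open subset of
$S$. Since its sides are compact, there is $\eps>0$ such that
\begin{equation}\label{eq:uniform}
\begin{aligned}
 x(\gamma\wh K)&\supset[-\eps,\eps]
   &&\text{for every horizontal continuum $K$ of $R$,}\\
 y(\delta_l\wh L)&\supset[-\eps,\eps]
   &&\text{for every vertical continuum $L$ of $R$ and every $l$.}
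\end{aligned}
\end{equation}
All these continua lie in the compact set
$\gamma\wh R\cup\bigcup_l\delta_l\wh R$. Proposition~\ref{prop:crossing}
therefore applies to all of them with a single threshold.

\subsection{Rotational horseshoes and tightness}

\begin{proposition}\label{prop:horseshoe}
For all large $n$, the rectangle $R$ defines a rotational horseshoe for
$g^{Nn}$.
\end{proposition}

\begin{proof}
For large $n$, Proposition~\ref{prop:crossing} and \eqref{eq:uniform} give
$F^n\gamma\wh\alpha\cap\delta_l\wh\beta\ne\varnothing$ for all $l$, all
horizontal arcs $\alpha$ and all vertical arcs $\beta$. Applying $\Psi$
and using \eqref{eq:Psi}, we obtain Definition~\ref{def:horseshoe} with
$H=G^n\circ b_*\gamma$ and $T_l=b_*\delta_l$.
\end{proof}

Fix one such power $h=g^r$, with its lift $H$. The compact sets
$R_l=R\cap H^{-1}T_lR$ are pairwise disjoint, and $h$ maps $R_l$ into $R$
by the formula $T_l^{-1}H$. For a word
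$\omega=(\omega_0,\dots,\omega_{k-1})$ in the symbols $1,\dots,m$, define
the following subsets of $S$:
\[
 R_\omega=\bigcap_{j=0}^{k-1}h^{-j}R_{\omega_j},\qquad
 \Lambda=\bigcap_{j\in\Z}h^{-j}(R_1\cup\dots\cup R_m).
\]

\begin{lemma}\label{lem:coding}
Each $R_\omega$ contains a vertical continuum of $R$ and a fixed point of
$h^k$. The itinerary map is a semiconjugacy from $h|_\Lambda$ onto the
full shift on $m$ symbols, and every periodic itinerary is realized by a
periodic point.
\end{lemma}

\begin{proof}
Let $\alpha$ be a horizontal arc. The set $R\cap T_l^{-1}H\alpha$ meets
every vertical arc. By Lemma~\ref{lem:square} it contains a horizontal
continuum, and hence a horizontal arc, as it lies in an arc. Thus $\alpha$
has a subarc in $R_l$ whose image under $h$ is a horizontal arc. By
induction, $\alpha$ has a subarc in $R_\omega$ whose image under $h^k$ is
a horizontal arc.

Let $(\xi_1,\xi_2):R\to[0,1]^2$ be the coordinates of $R$. By the
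intermediate value theorem, $\xi_1\circ h^k-\xi_1$ vanishes somewhere on
that subarc. So the compact set
$\{z\in R_\omega:\xi_1(h^kz)=\xi_1(z)\}$ meets every horizontal arc, and
it contains a vertical continuum. On this continuum $\xi_2\circ h^k-\xi_2$
is nonnegative at the bottom of $R$ and nonpositive at the top. It has a
zero, which is a fixed point of $h^k$.

The itinerary map is continuous because the $R_l$ are disjoint and
compact. Its image is compact and contains all periodic sequences, so it
is onto.
\end{proof}

\begin{proposition}\label{prop:tight}
The map $g$ is tight.
\end{proposition}

\begin{proof}
A nontrivial continuum $K\subset S$ has a point outside the finite set
$q(X)$. Passing to a nontrivial subcontinuum, we may regard $K$ as a
subset of some chart. By \eqref{eq:point}, $\wh K$ is not dynamically
bounded. Reversing time changes neither $q$ nor $h_\pm$, so we may assume
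that $\wh K$ is not stable. Then $x$ changes sign on one of its
translates.

By Proposition~\ref{prop:crossing} and \eqref{eq:uniform}, there is
$n\ge0$ such that $g^{Nn}K$ meets every vertical continuum of $R$. By
Lemma~\ref{lem:coding} it meets every $R_\omega$. If $\eta>0$ is smaller
than the distances in $S$ between the sets $R_l$, it follows that
$s_{Nn+rk}(\eta,K)\ge m^k$ for all $k$. Hence
$h_\pm(g,K)\ge(\log m)/r$.
\end{proof}

\subsection{The homoclinic class}

\begin{proposition}\label{prop:homoclinic}
Let $p\in\Per(g)$. Then $\mathcal C^s(p)$ contains a vertical continuum of
$R$ missing the vertical sides, and $\mathcal C^u(p)$ contains a
horizontal continuum of $R$ missing the horizontal sides.
\end{proposition}

\begin{proof}
Choose $z\in P$ with $\pi\Psi z=p$. By Lemma~\ref{lem:continua} there is a
stable continuum $L\ni z$ of diameter greater than $4c$. By
Proposition~\ref{prop:dichotomy} it is not unstable, and after translating
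$z$ and $L$ we may assume that $y$ changes sign on $L$. Let $n$ be a large
multiple of the period of $p$, and put $L'=\gamma^{-1}F^{-n}L$. The
continuum $\Psi L'$ contains a lift of $p$, and it is stable for $G$ by
\eqref{eq:Psi} and Remark~\ref{rem:coarse}. So it projects into
$\mathcal C^s(p)$.

By Proposition~\ref{prop:crossing} and \eqref{eq:uniform}, $L'$ meets
$\wh\alpha$ for every horizontal arc $\alpha$ of $R$. By
Lemma~\ref{lem:square}, the compact set $\Psi(L'\cap\wh R)$ contains a
vertical continuum of $R$. On this set $x_\gamma$ has the constant value
$\lambda^{-n}x(z)$. Since $|x_\gamma|$ is bounded away from zero on the
vertical sides, the continuum misses them when $n$ is large.

The second assertion is symmetric, with $y_{\delta_1}$ in place of
$x_\gamma$.
\end{proof}

\begin{remark}\label{rem:allpoints}
The proposition holds for every $p\in S$. Choose a bounded sequence
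$z_n\in P$ with $\pi\Psi z_n=g^{Nn}p$. Let $L_n$ be the stable continuum
that Lemma~\ref{lem:continua} gives in the closed ball of radius $4c+1$
about $z_n$. A subsequence converges to a continuum $L$ of diameter
greater than $4c$, which is stable by Proposition~\ref{prop:dichotomy}.
After a common deck translation, $y$ changes sign on $L$. Then
Proposition~\ref{prop:crossing} applies with a single threshold to a tail
of the subsequence. Since $x(z_n)$ is bounded, the proof above works with
$L'=\gamma^{-1}F^{-n}L_n$.
\end{remark}

\section{The conservative model}\label{sec:conservative}

\begin{proposition}\label{prop:area}
The map $g$ is conjugate to an area-preserving homeomorphism.
\end{proposition}

\begin{proof}
Let $(V_i)_{i\ge1}$ be a basis of nonempty open sets of $S$. By
Lemma~\ref{lem:coding}, each $V_i$ contains a compact set, invariant under
a power $g^{r_i}$, on which that power factors onto a full shift. The
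uniform Bernoulli measure has a $g^{r_i}$-invariant lift $\nu_i$ to this
set, obtained as a limit of time averages of any lift. The measure $\nu_i$
has no atoms because its image has none. The probability
\[
 \sum_{i\ge1}\frac{2^{-i}}{r_i}\sum_{j=0}^{r_i-1}g^j_*\nu_i
\]
is $g$-invariant, atomless, and positive on every $V_i$. Apply
Theorem~\ref{thm:OU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $q$ and $g$ were defined in Section~\ref{subsec:quotient}. Item
(1) follows from Proposition~\ref{prop:UB} and Lemma~\ref{lem:classes}.
Item (2) is Corollary~\ref{cor:ice}. Items (3), (5) and (7) are
Propositions~\ref{prop:tight}, \ref{prop:mixing} and \ref{prop:area}. The
rectangle of Proposition~\ref{prop:rectangle} can be placed in any
nonempty open set, so Proposition~\ref{prop:horseshoe} and
Lemma~\ref{lem:coding} give (4), and Proposition~\ref{prop:homoclinic}
gives (6). By (1) the fibres are determined by $f$. By (2) the maximal
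dynamically bounded continua of $g$ are points, so collapsing them does
not change $g$.
\end{proof}

\end{document}
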